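\documentclass[a4paper,11pt]{article}

\usepackage[headinclude]{typearea}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Existence and Uniqueness for SDEs with
Discontinuous Drift and Singular Diffusion}
\author{Claude}
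\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leobacher, Thonhauser, and Sz\"olgyenyi showed that a stochastic differential
equation (SDE) whose drift jumps across a hypersurface has a unique maximal
local strong solution, provided that the noise, which may be degenerate, is not
parallel to the hypersurface. Their proof and its later refinements remove the
jump by a change of variables.

We give a direct proof. A single estimate, obtained by looking at the times at
which the distance between two approximate solutions doubles, yields both
existence and uniqueness. It rests on the classical It\^o formula and the
pigeonhole principle. The proof also needs less: the diffusion coefficient and
the two branches of the drift only have to be locally Lipschitz, and the
hypersurface only has to be $C^2$.
\end{abstract}

\section{Introduction}

The subject of this note is the $d$-dimensional SDE
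\begin{equation}\label{eq:sde}
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t\,,\qquad X_0=x_0\,,
\end{equation}
with a drift that is discontinuous along a hypersurface. Such equations lie
outside It\^o's Lipschitz theory. For bounded measurable drift, strong
solvability was established by \citet{zvonkin} and \citet{ver81} under uniform
ellipticity, and by \citet{ver84} when ellipticity holds in the components with
irregular drift. Threshold strategies in control problems with partial
information, however, lead to equations with both a discontinuous drift and
degenerate noise.

\citet{lts} proved that it suffices for the noise to act across the
discontinuity. Their main result (Theorems 3.1 and 3.2 there) gives a unique
maximal local solution of \eqref{eq:sde} if $\sigma$ is locally Lipschitz,
$(\sigma\sigma^\top)_{11}\ge c>0$, the drift agrees with functions $\mu^+$ and
$\mu^-$ on the two sides of $\{x_1=0\}$, and $\mu^\pm$ and the first row of
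$\sigma$ belong to $C^{1,3}(\R\times\R^{d-1})$. They also treat global solutions
and curved hypersurfaces. Their proof constructs, in the manner of Zvonkin, a
locally invertible map $G$ such that $G(X)$ solves an equation with locally
Lipschitz coefficients.

\citet{ls17} replaced $G$ by a simpler, explicit, and globally invertible map.
\citet{mry} point out gaps in that argument and give a complete proof along the
same lines for orientable $C^4$-hypersurfaces of positive reach. In each of
these proofs one has to invert $G$, verify the Lipschitz property of the new
coefficients, and establish an It\^o formula for maps that are not $C^2$. All of
them ask for three derivatives of the suitably normalized jump of the drift
along the hypersurface.\\

Our aim is to prove the theorem without any of these steps. The idea is as
follows. While two solutions are within distance $2\delta$ of each other, their
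drifts differ by $O(\delta)$, unless they are within $O(\delta)$ of the
hypersurface. During a random time interval of mean length $h$, they spend an
expected time $O(\delta\sqrt h)$ that close to it. Hence the probability that
their distance grows from $\delta$ to $2\delta$ is $O(\sqrt h)$, where $h$ is the
mean time spent on this doubling, and $\delta$ has dropped out. Among $N$
successive doublings in $[0,T]$ there is one with $h\le T/N$. So the distance
grows by a factor $2^N$ with probability $O(N^{-1/2})$. This gives uniqueness. It
also shows that the solutions of smoothed equations form a Cauchy sequence, which
gives existence.

The ingredients have precedents. The occupation time bound, Lemma
\ref{lem:occ}, is a form of the classical estimate of local time by Tanaka's
formula. On deterministic time intervals it was used by \citet{nt} and
\citet{ls18} to analyze the Euler-Maruyama scheme for irregular coefficients.
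Counting doublings of a distance is the idea behind the uniqueness criterion of
\citet{osgood} and behind the logarithmic functional of \citet{cdl}. The latter
was adapted to SDEs by \citet{cj}, who also obtain strong solutions as limits of
solutions of smoothed equations, under Sobolev-type bounds on the coefficients
relative to the laws of the solutions. Our contribution is to apply the
occupation time bound between doubling times, where it gains the factor
$\sqrt h$. To our knowledge this argument has not been used for \eqref{eq:sde}
before.\\

Section \ref{sec:first} contains the assumptions and the estimates. In Section
\ref{sec:main} we prove the main result and derive from it the four existence and
uniqueness theorems of \citet{lts}. Section \ref{sec:examples} gives two
examples.

\section{Definitions and first results}\label{sec:first}

Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space
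$(\Omega,\cF,(\cF_t)_{t\ge0},\P)$ satisfying the usual conditions, and let $x_0$
be $\cF_0$-measurable. We write $\|\cdot\|$ for the Euclidean norm of vectors and
matrices, and $B_R$ for the open ball of radius $R$ around $0$. All solutions are
strong. Besides basic stochastic calculus we use only It\^o's theorem: if $\mu$
and $\sigma$ are Lipschitz, then \eqref{eq:sde} has a unique solution on
$[0,\infty)$, see \citet[Chapter V, Theorem 7]{protter}.

\begin{definition}
Let $\rho$ and $\zeta$ be stopping times. A continuous adapted process
\emph{solves \eqref{eq:sde} on $[0,\rho]$} if a.s.\ the integral form of
\eqref{eq:sde} holds for all finite $t\le\rho$. A continuous adapted process
$(X_t)_{t<\zeta}$ is a \emph{local solution} if there are stopping times
$\zeta_k\uparrow\zeta$ such that $X$ solves \eqref{eq:sde} on every $[0,\zeta_k]$
(with $X_\zeta:=X_{\zeta-}$ where $\zeta_k=\zeta$). It is \emph{maximal} if
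$\limsup_{t\uparrow\zeta}\|X_t\|=\infty$ a.s.\ on $\{\zeta<\infty\}$, and
\emph{global} if $\zeta=\infty$ a.s.
\end{definition}

\begin{assumption}\label{ass:main}
The coefficients $\mu:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ are Borel
measurable, and for some $f\in C^2(\R^d)$ the following holds.
\begin{enumerate}
\item[(i)] $\sigma$ is locally Lipschitz.
\item[(ii)] There are locally Lipschitz maps $\mu^+,\mu^-:\R^d\to\R^d$ with
$\mu=\mu^+$ on $\{f>0\}$ and $\mu=\mu^-$ on $\{f<0\}$.
\item[(iii)] The function $a:=\|\sigma^\top\nabla f\|^2$ is positive on
$\{f=0\}$.
\end{enumerate}
\end{assumption}

For $f(x)=x_1$ we have $a=(\sigma\sigma^\top)_{11}$. In general, if $X$ is an
It\^o process with diffusion coefficient $\sigma(X)$, then
$d[f(X)]_t=a(X_t)\,dt$.

Given an It\^o process $dV_t=u_t\,dt+v_t\,dW_t$ and bounded stopping times
$S\le S'$, put
\[
I(V):=\E\int_S^{S'}\|u_s\|\,ds+\Big(\E\int_S^{S'}\|v_s\|^2\,ds\Big)^{1/2}.
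\]
By It\^o's isometry,
\begin{equation}\label{eq:incr}
\E\|V_{S'}-V_S\|\le I(V)\,.
\end{equation}

\begin{lemma}\label{lem:occ}
Let $dU_t=u_t\,dt+v_t\,dW_t$ be a real-valued It\^o process. Then for all
$\delta>0$
\[
\E\int_S^{S'}1_{\{|U_s|\le\delta\}}\,d[U]_s\le12\,\delta\,I(U)\,.
\]
In particular, $\int_0^\infty1_{\{U_s=0\}}\,d[U]_s=0$ a.s.
\end{lemma}

\begin{proof}
The function $g(r)=\sqrt{\delta^2+r^2}$ satisfies $|g'|\le1$ and
$g''\ge\frac1{3\delta}1_{[-\delta,\delta]}$. So It\^o's formula gives
\[
\frac1{6\delta}\int_S^{S'}1_{\{|U_s|\le\delta\}}\,d[U]_s
\le|U_{S'}-U_S|+\Big|\int_S^{S'}g'(U_s)\,dU_s\Big|\,.
\]
By \eqref{eq:incr}, each term on the right has expectation at most $I(U)$. For
the last claim take $S=0$ and
$S'=n\wedge\inf\{t:\int_0^t(|u_s|+\|v_s\|^2)\,ds\ge n\}$, let $\delta\to0$, and
then $n\to\infty$.
\end{proof}

In the rest of this section we solve a cut-off version of \eqref{eq:sde}, namely
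\begin{equation}\label{eq:cut}
dX_t=\big(b(X_t)+1_{\{f(X_t)>0\}}\,\beta(X_t)\big)\,dt+\sigma(X_t)\,dW_t\,,
\qquad X_0=x_0\,,
\end{equation}
under the following assumption in place of Assumption \ref{ass:main}.

\begin{assumption}\label{ass:cut}
The maps $b,\beta,\sigma$ are Lipschitz, $f$ is $C^2$, all four have compact
support, and $a=\|\sigma^\top\nabla f\|^2$ is positive on
$\{f=0\}\cap\supp\beta$.
\end{assumption}

The continuous function $a+|f|$ is then positive on the compact set
$\supp\beta$. Hence we can fix a common Lipschitz constant $K\ge1$ of
$b,\beta,\sigma,f$ so large that
\begin{equation}\label{eq:beta}
\|\beta\|\le K\,(a+|f|)\qquad\text{on }\R^d.
\end{equation}
Fix $T>0$. The letter $C$ denotes constants that depend only on
$b,\beta,\sigma,f$, and $T$.

\begin{definition}
Let $\eps>0$ and let $\rho\le T$ be a stopping time. A continuous adapted process
$X$ is an \emph{$\eps$-solution on $[0,\rho]$} if on this interval
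\[
dX_t=\big(b(X_t)+\theta^X_t\beta(X_t)\big)\,dt+\sigma(X_t)\,dW_t\,,
\qquad X_0=x_0\,,
\]
where $\theta^X$ is progressively measurable with values in $[0,1]$, and
$\theta^X_t=1_{\{f(X_t)>0\}}$ whenever $|f(X_t)|>\eps$.
\end{definition}

Let $X$ be an $\eps$-solution, let $S\le S'\le\rho$ be stopping times, and put
$h=\E(S'-S)\le T$. The coefficients of the It\^o process $f(X)$ are bounded by
$C$, so $I(f(X))\le C\sqrt h$. Lemma \ref{lem:occ} and \eqref{eq:beta} therefore
give, for all $\delta>0$,
\begin{equation}\label{eq:occ}
\E\int_S^{S'}1_{\{|f(X_s)|\le\delta\}}\,\|\beta(X_s)\|\,ds
\le 12K\delta\,I(f(X))+K\delta h\le C\delta\sqrt h\,.
\end{equation}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:doubling}
Let Assumption \ref{ass:cut} hold, and let $X$ and $Y$ be $\eps$-solutions on
$[0,\rho]$. Then for all $N\in\N$
\[
\P\Big(\sup_{t\le\rho}\|X_t-Y_t\|\ge2^N\eps\Big)\le\frac{C}{\sqrt N}\,.
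\]
\end{lemma}

\begin{proof}
Let $D=X-Y$ and $\tau_k=\rho\wedge\inf\{t\le\rho:\|D_t\|\ge2^k\eps\}$. Since
$\sum_{k=0}^{N-1}(\tau_{k+1}-\tau_k)\le T$, there is a non-random
$k\in\{0,\dots,N-1\}$ with
\[
h:=\E(\tau_{k+1}-\tau_k)\le T/N\,.
\]
Put $\delta=2^k\eps$ and let $s\le\tau_{k+1}$, so that $\|D_s\|\le2\delta$. If
$|f(X_s)|>3K\delta$, then $f(X_s)$ and $f(Y_s)$ have the same sign and exceed
$K\delta\ge\eps$ in absolute value, whence $\theta^X_s=\theta^Y_s$. Thus the
drift of $D$,
\[
b(X_s)-b(Y_s)+\theta^Y_s\big(\beta(X_s)-\beta(Y_s)\big)
+(\theta^X_s-\theta^Y_s)\,\beta(X_s)\,,
\]
has norm at most $4K\delta+1_{\{|f(X_s)|\le3K\delta\}}\|\beta(X_s)\|$. The
diffusion coefficient of $D$ has norm at most $2K\delta$. By \eqref{eq:incr} and
\eqref{eq:occ},
\[
\E\|D_{\tau_{k+1}}-D_{\tau_k}\|
\le4K\delta h+C\delta\sqrt h+2K\delta\sqrt h\le\frac{C\delta}{\sqrt N}\,.
\]
On the event in question we have $\|D_{\tau_k}\|=\delta$ and
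$\|D_{\tau_{k+1}}\|=2\delta$, hence $\|D_{\tau_{k+1}}-D_{\tau_k}\|\ge\delta$.
Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:cut}
Let Assumption \ref{ass:cut} hold. Then \eqref{eq:cut} has a global solution, and
any two solutions on $[0,\rho]$ coincide there, for every stopping time $\rho$.
\end{lemma}

\begin{proof}
Two solutions on $[0,\rho]$ are $\eps$-solutions on $[0,\rho\wedge T]$ for all
$\eps$ and $T$. Uniqueness follows from Lemma \ref{lem:doubling} by taking
$\eps=2^{-N}\gamma$ with arbitrary $\gamma>0$ and letting $N\to\infty$.

For existence, let $\psi_n(r)=\min(1,\max(0,nr))$, and let $X^n$ be the solution
of the SDE with the Lipschitz coefficients $b+\psi_n(f)\beta$ and $\sigma$ and
initial value $x_0$. It is an $\eps$-solution on $[0,T]$ for every $\eps\ge1/n$.
By Lemma \ref{lem:doubling},
\[
\P\Big(\sup_{t\le T}\|X^n_t-X^m_t\|\ge\gamma\Big)\le\frac C{\sqrt N}
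\qquad\text{for }m,n\ge2^N/\gamma\,.
\]
So $(X^n)$ is Cauchy in probability, uniformly on every $[0,T]$. We pass to a
subsequence that converges a.s., locally uniformly in time, to a continuous
adapted process $X$. By Fatou's lemma and \eqref{eq:occ}, for every $\delta>0$,
\[
\E\int_0^T1_{\{f(X_s)=0\}}\|\beta(X_s)\|\,ds
\le\liminf_{n}\,\E\int_0^T1_{\{|f(X^n_s)|\le\delta\}}\|\beta(X^n_s)\|\,ds
\le C\delta\,.
\]
Hence for almost every $(s,\omega)$ we have $f(X_s)\ne0$ or $\beta(X_s)=0$. In
both cases $\psi_n(f(X^n_s))\beta(X^n_s)\to1_{\{f(X_s)>0\}}\beta(X_s)$. Bounded
convergence and It\^o's isometry now allow us to pass to the limit in the
equation for $X^n$, and $X$ solves \eqref{eq:cut}.
\end{proof}

\section{Main result}\label{sec:main}

It remains to remove the cut-off.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:main}, equation \eqref{eq:sde} has a unique maximal
local solution $(X_t)_{t<\zeta}$. Moreover, $\zeta>0$, and every local solution
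$(Y_t)_{t<\eta}$ satisfies $\eta\le\zeta$ and $Y=X$ on $[0,\eta)$ a.s.
\end{theorem}

\begin{proof}
\underline{Step 1:} Let $Y$ solve \eqref{eq:sde} on $[0,\rho]$. The last claim of
Lemma \ref{lem:occ}, applied to $f(Y_{\cdot\wedge\rho})$, and Assumption
\ref{ass:main} (iii) show that $Y$ spends zero time in $\{f=0\}$, whatever the
values of $\mu$ on this set. These values therefore do not affect the set of
solutions, and we may assume $\mu=\mu^-+1_{\{f>0\}}(\mu^+-\mu^-)$.\\

\underline{Step 2:} For $R\in\N$ choose a smooth function $\chi_R$ that equals
$1$ on $B_R$ and has support in $B_{R+1}$. The maps
\[
\beta_R=\chi_R\,(\mu^+-\mu^-)\,,\qquad
(b_R,\sigma_R,f_R)=\chi_{R+1}\,(\mu^-,\sigma,f)
\]
satisfy Assumption \ref{ass:cut}, because $\sigma_R=\sigma$ and $f_R=f$ on the
open set $B_{R+1}\supseteq\supp\beta_R$. The corresponding equation
\eqref{eq:cut} has the same coefficients as \eqref{eq:sde} on $B_R$. Let $X^R$ be
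its solution from Lemma \ref{lem:cut} and $\zeta_R=\inf\{t:\|X^R_t\|\ge R\}$.
Then $X^R$ solves \eqref{eq:sde} on $[0,\zeta_R]$. Conversely,
\begin{equation}\label{eq:agree}
\text{if $Y$ solves \eqref{eq:sde} on $[0,\rho]$, then $Y=X^R$ on
$[0,\rho\wedge\zeta_R]$.}
\end{equation}
Indeed, $Y$ solves the cut-off equation up to
$\rho'=\rho\wedge\inf\{t\le\rho:\|Y_t\|\ge R\}$, so $Y=X^R$ on $[0,\rho']$ by
Lemma \ref{lem:cut}. If $\rho'<\rho$, then $\|X^R_{\rho'}\|\ge R$, and thus
$\rho'\ge\zeta_R$.\\

\underline{Step 3:} By \eqref{eq:agree}, $X^{R+1}=X^R$ on
$[0,\zeta_{R+1}\wedge\zeta_R]$, which forces $\zeta_R\le\zeta_{R+1}$. Setting
$\zeta=\lim_R\zeta_R$ and $X=X^R$ on $[0,\zeta_R]$ thus defines a local solution.
For $R>\|x_0\|$ we have $\zeta_R>0$, and $\|X_{\zeta_R}\|=R$ on
$\{\zeta<\infty\}$. So $\zeta>0$ and $X$ is maximal.

By \eqref{eq:agree}, any local solution $(Y_t)_{t<\eta}$ equals $X$ on
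$[0,\eta\wedge\zeta)$. On $\{\zeta<\eta\}$ the process $Y$ would be continuous at
$\zeta$ and unbounded near $\zeta$, so $\eta\le\zeta$ a.s. If $Y$ is maximal, the
same argument gives $\zeta\le\eta$ a.s.
\end{proof}

\begin{theorem}\label{thm:global}
Let Assumption \ref{ass:main} hold, and let
$\|\mu(x)\|+\|\sigma(x)\|\le L(1+\|x\|)$ for some constant $L$ and all $x$. Then
\eqref{eq:sde} has a unique global solution.
\end{theorem}

\begin{proof}
The first and second derivatives of $\ell(x)=\log(1+\|x\|^2)$ are bounded by
multiples of $(1+\|x\|)^{-1}$ and $(1+\|x\|)^{-2}$, respectively. By It\^o's
formula, $\ell(X)$ has bounded coefficients on $[0,\zeta)$. Continuing them by
zero after $\zeta$, we see that $\ell(X)$ agrees on $[0,\zeta)$ with a process
that is continuous on $[0,\infty)$. So $X$ is bounded on $[0,\zeta)$ whenever
$\zeta<\infty$. Since $X$ is maximal, $\zeta=\infty$ a.s.
\end{proof}

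\begin{remark}
The results of \citet{lts} follow. For $f(x)=x_1$, their Assumptions 2.4 and 2.5
imply Assumption \ref{ass:main}, since continuously differentiable functions are
locally Lipschitz. Thus Theorem \ref{thm:main} contains their Theorems 3.1 and
3.2 (for a finite horizon $T$, replace $\zeta$ by $\zeta\wedge T$), and Theorem
\ref{thm:global} contains their Theorem 3.3.

Their Theorem 3.6 concerns a drift of the form $\mu(\Phi(x))$, where
$\Phi(x)=(f(x),x_2,\dots,x_d)$, the map $\mu$ jumps along $\{x_1=0\}$ as before,
and $a\ge c>0$. Assumption \ref{ass:main} holds with the branches
$\mu^\pm\circ\Phi$, so Theorem \ref{thm:main} gives the unique maximal local
solution. For the global assertion they express the coefficients of $Z=\Phi(X)$
as functions of $Z$, through a continuous inverse $\Phi^{-1}$ defined on all of
$\R^d$, and impose conditions under which these functions grow at most linearly.
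The proof of Theorem \ref{thm:global}, applied to $\ell(Z)$, then shows that $Z$,
and hence $X=\Phi^{-1}(Z)$, does not explode.
\end{remark}

\section{Examples}\label{sec:examples}

We begin with the dividend problem that motivated the theorem, see
\citet[Example 4.1]{lts}.

\begin{example}
Let $\nu>0$, $\kappa\in\R$, $m_1<m_2$, and $q(y)=(m_2-y)(y-m_1)/\nu$. For a
threshold function $w$ consider
\begin{align*}
dX^1_t&=\big(X^2_t-\kappa\,1_{\{X^1_t\ge w(X^2_t)\}}\big)\,dt+\nu\,dW^1_t\,,\\
dX^2_t&=q(X^2_t)\,dW^1_t\,,
\end{align*}
with $X^2_0\in[m_1,m_2]$. The second equation is autonomous, and its coefficient
is locally Lipschitz and vanishes at $m_1$ and $m_2$. So $X^2$ stays in
$[m_1,m_2]$, and we may replace $q$ by its positive part $q^+$, which is bounded
and Lipschitz. With $f(x)=x_1-w(x_2)$ we get $a(x)=(\nu-w'(x_2)q^+(x_2))^2$. By
Theorem \ref{thm:global} there is a unique global solution whenever
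$w\in C^2(\R)$ and $w'q\ne\nu$ on $[m_1,m_2]$.
\end{example}

In the second example the jump of the drift is not differentiable along the
hypersurface, so the smoothness assumptions of \citet{lts}, \citet{ls17}, and
\citet{mry} fail.

\begin{example}
The system
\begin{align*}
dX^1_t&=-(1+|X^2_t|)\sgn(X^1_t)\,dt+dW^1_t\,,\\
dX^2_t&=\sgn(X^1_t)\,dt
\end{align*}
satisfies Assumption \ref{ass:main} with $f(x)=x_1$ and $a=1$. By Theorem
\ref{thm:global} it has a unique global solution.
\end{example}

Assumption \ref{ass:main} (iii) cannot be dropped: \citet[Example 4.2]{lts} give
an equation that satisfies (i) and (ii) and has no solution.

\begin{thebibliography}{99}

\bibitem[Champagnat and Jabin(2018)]{cj}
N.~Champagnat and P.-E.~Jabin.
Strong solutions to stochastic differential equations with rough coefficients.
\emph{Ann. Probab.} 46(3), 1498--1541, 2018. arXiv:1303.2611.

\bibitem[Crippa and De Lellis(2008)]{cdl}
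G.~Crippa and C.~De~Lellis.
Estimates and regularity results for the DiPerna-Lions flow.
\emph{J. Reine Angew. Math.} 616, 15--46, 2008.

\bibitem[Leobacher and Sz\"olgyenyi(2017)]{ls17}
G.~Leobacher and M.~Sz\"olgyenyi.
A strong order 1/2 method for multidimensional SDEs with discontinuous drift.
\emph{Ann. Appl. Probab.} 27(4), 2383--2418, 2017.
Corrected version: arXiv:1512.02807.

\bibitem[Leobacher and Sz\"olgyenyi(2018)]{ls18}
G.~Leobacher and M.~Sz\"olgyenyi.
Convergence of the Euler-Maruyama method for multidimensional SDEs with
discontinuous drift and degenerate diffusion coefficient.
\emph{Numer. Math.} 138, 219--239, 2018. Corrected version: arXiv:1610.07047.

\bibitem[Leobacher et~al.(2015)]{lts}
G.~Leobacher, S.~Thonhauser, and M.~Sz\"olgyenyi.
On the existence of solutions of a class of SDEs with discontinuous drift and
singular diffusion.
\emph{Electron. Commun. Probab.} 20, no.~6, 1--14, 2015.
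Our numbering refers to the corrected version of March 2021, arXiv:1311.6226.

\bibitem[M\"uller-Gronbach et~al.(2025)]{mry}
T.~M\"uller-Gronbach, C.~Rauh\"ogger, and L.~Yaroslavtseva.
On the performance of the Euler-Maruyama scheme for multidimensional SDEs with
discontinuous drift coefficient. arXiv:2504.01630, 2025.

\bibitem[Ngo and Taguchi(2017)]{nt}
H.-L.~Ngo and D.~Taguchi.
On the Euler-Maruyama approximation for one-dimensional stochastic differential
equations with irregular coefficients.
\emph{IMA J. Numer. Anal.} 37(4), 1864--1883, 2017.

\bibitem[Osgood(1898)]{osgood}
W.~F.~Osgood.
Beweis der Existenz einer L\"osung der Differentialgleichung $dy/dx=f(x,y)$ ohne
Hinzunahme der Cauchy-Lipschitz'schen Bedingung.
\emph{Monatsh. Math. Phys.} 9, 331--345, 1898.

\bibitem[Protter(2004)]{protter}
P.~Protter.
\emph{Stochastic Integration and Differential Equations}, 2nd edition.
Springer, 2004.

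\bibitem[Veretennikov(1981)]{ver81}
A.~Yu.~Veretennikov.
On strong solutions and explicit formulas for solutions of stochastic integral
equations. \emph{Math. USSR Sb.} 39(3), 387--403, 1981.

\bibitem[Veretennikov(1984)]{ver84}
A.~Yu.~Veretennikov.
On stochastic equations with degenerate diffusion with respect to some of the
variables. \emph{Math. USSR Izv.} 22(1), 173--180, 1984.

\bibitem[Zvonkin(1974)]{zvonkin}
A.~K.~Zvonkin.
A transformation of the phase space of a diffusion process that removes the
drift. \emph{Math. USSR Sb.} 22(1), 129--149, 1974.

\end{thebibliography}

\end{document}
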